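# Rational curves of unbounded arithmetic genus on K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a projective K3 surface over an algebraically closed field contains rational curves of arbitrarily large self-intersection if it has a genus one fibration, or odd Picard number, or if the characteristic is zero. In particular, every elliptic K3 surface contains infinitely many rational curves, including the isotrivial ones in characteristics 2 and 3. In characteristic zero the result fully answers a question of Chen, Gounelas and Liedtke.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p\ge 0$, and let $X$ be a projective K3 surface over $k$ with Picard number $\rho$. A *rational curve* is an integral curve of geometric genus zero. A *genus one fibration* is an elliptic or quasi-elliptic fibration $X\to\mathbb P^1$, not necessarily with a section.

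### Previous results

Extending work of Bogomolov–Tschinkel [BT] and Hassett [Ha] in characteristic zero, Tayou [Ta] proved that an elliptic K3 surface contains infinitely many rational curves if it has a non-isotrivial elliptic fibration or if $p\neq2,3$. Wild ramification obstructs his argument for isotrivial fibrations in characteristics 2 and 3 [Ta, §3.3]. To our knowledge that case has remained open.

Building on [BHT] and [LL], Chen, Gounelas and Liedtke [CGL] proved that every K3 surface contains infinitely many rational curves when $p\ne2,3$. They also settled most cases with $p=2,3$. They asked whether every K3 surface contains rational curves $R_i$ with $R_i^2\to\infty$. Since $R^2=2p_a(R)-2$, this asks for unbounded arithmetic genus. A positive answer gives infinitely many rational curves modulo $\operatorname{Aut}(X)$.

Over $\mathbb C$, the answer is positive by [CGL] if $\rho\le2$ or $\operatorname{Aut}(X)$ is finite, and by Baltes [Ba] if $X$ is elliptic. As noted in [Ba], this leaves the non-elliptic surfaces with $\rho\in\{3,4\}$ and infinite automorphism group. The analogue for curves of positive geometric genus is proved in characteristic zero in [CG].

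### The new result

**Theorem 1.** *The surface $X$ contains rational curves of arbitrarily large self-intersection in each of the following cases:*

* **(a)** *$X$ has a genus one fibration, for example $\rho\geq5$;*
* **(b)** *$\rho$ is odd;*
* **(c)** *$p=0$.*

Parts (a) and (b) hold in every characteristic. Part (a) removes the hypotheses of Tayou's theorem and strengthens its conclusion. It also extends Baltes's theorem from $\mathbb C$ to all algebraically closed fields. Part (c) settles the question of Chen–Gounelas–Liedtke in characteristic zero.

The only surfaces not covered are those with $p>0$, $\rho\in\{2,4\}$ and no genus one fibration. We do not prove unboundedness for them. For the existence of infinitely many rational curves on such surfaces, see [CGL, §8].

For (a) we use the Tate–Shafarevich twists of [BT, Ha, Ta] and Baltes's idea of creating singularities by fibrewise multiplication. We replace his analytic argument by heights. We replace the fibre-by-fibre genus computations of [Ha, Ta, Ba] by a fixed-point estimate that remains valid under wild ramification. Part (a) is independent of [CGL]. Parts (b) and (c) each use one theorem of [CGL], quoted in §7 and §8.

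## 2. Standard facts

The condition "prime to $p$" is vacuous when $p=0$. Rational curves form a constructible subset of any linear system. Hence the existence of a rational curve in a given class is unaffected by extending the algebraically closed ground field.

**(F1)** Every nonzero effective divisor on a K3 surface is linearly equivalent to a sum of rational curves (Bogomolov–Mumford; [LL, Theorem 2.1]).

**(F2)** If $X'\dashrightarrow X$ is a dominant rational map of smooth projective surfaces, then $b_2(X)-\rho(X)\le b_2(X')-\rho(X')$ [Sh1]. In particular, a uniruled K3 surface has $\rho=22$.

**(F3)** Up to sign and reflections in $(-2)$-classes, every primitive isotropic class in $\operatorname{NS}(X)$ is the fibre class of a genus one fibration [RS2]. Such a class exists if $\rho\ge5$. A quasi-elliptic K3 surface is unirational.

**(F4)** Let $X\to\mathbb P^1$ be elliptic with fibre class $F$. Put $K=k(\mathbb P^1)$, and let $E/K$ be the Jacobian of the generic fibre $X_K$. There are no multiple fibres, and the minimal model $J$ of $E$ is a K3 surface with the same fibre types as $X$. The group $E(K)$ is finitely generated, and
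$$\rho(X)=\rho(J)=2+r+\operatorname{rank}E(K),\qquad r=\sum_s(m_s-1),$$
where $m_s$ is the number of components of the fibre over $s$.

The Tate–Shafarevich group of $E$ is isomorphic to $\operatorname{Br}(J)$ and contains $[X_K]$. Each of its elements is the generic fibre of an elliptic K3 surface. The order of the element equals the *index* of that fibration, which is the least positive degree of a divisor on a fibre. See [CD, Ch. 5], [Hu, Ch. 11] and [Ta, §2].

**(F5)** If $j(E)\notin k$, then $\operatorname{Gal}(K(E[q])/K)=\mathrm{SL}_2(\mathbb F_q)$ for all large primes $q$ ([Ig]; see also [Ta, §2.4]). For a prime $q\geq 5$ different from $p$, the modular curve $X(q)$ over $k$ satisfies $2g-2=(q^2-1)(q-6)/12$.

## 3. Producing singular rational curves

In §§3–5 we fix an elliptic fibration $X\to\mathbb P^1$ of index $d$ and use the notation of (F4). Put $\mathcal G=\operatorname{Aut}(\bar K/K)$.

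If $j(E)\notin k$, let $E^\flat$ be the torsion subgroup of $E(\bar K)$.

If $j(E)\in k$, identify $E_{\bar K}$ with the base change of an elliptic curve $E_0/k$, and let $E^\flat=E_0(k)$. The action of $\mathcal G$ on $E(\bar K)$ is then the standard action on $E_0(\bar K)$ twisted by a homomorphism $\mathcal G\to\operatorname{Aut}(E_0)$. Let $G$ be its image, so $|G|\le24$. Let $C\to\mathbb P^1$ be the corresponding Galois cover. The curve $E$ becomes constant over $k(C)$.

In both cases $E(\bar K)/E^\flat$ is torsion-free.

Let $Y$ be an $E$-torsor and $P\in Y(\bar K)$. The *degree* of $P$ is $[K(P):K]$. We say that $P$ has *genus zero* if $K(P)$ is a rational function field over $k$. Genus zero points of $X_K$ correspond to horizontal rational curves $R\subset X$, and the degree is $R\cdot F$. Adapting the terminology of [Ba], we call $P$ *quasi-torsion* if
$$\sigma P-P\in E^\flat\quad\text{for all }\sigma\in\mathcal G.$$

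For $n\geq1$, the torsor $\operatorname{Pic}^n_{Y/K}$ has class $n[Y]$. The natural map $\eta_n:Y\to\operatorname{Pic}^n_{Y/K}$ satisfies $\eta_n(x)-\eta_n(y)=n(x-y)$. Thus $\eta_n(P)$ is quasi-torsion if and only if $P$ is. By Lüroth's theorem, $\eta_n$ preserves genus zero.

**Proposition 2.** *If $X_K$ has a genus zero point that is not quasi-torsion, then $X$ contains rational curves with arbitrarily many singular points, and hence with arbitrarily large self-intersection.*

*Proof.* Let $P$ be such a point, and choose $\sigma$ with $Q=\sigma P-P\notin E^\flat$. Choose a smooth projective curve $B$, finite of degree $m$ over $\mathbb P^1$, such that $P$ and $\sigma P$ are defined over $k(B)$. If $j(E)\in k$, arrange that $E$ is constant over $k(B)$. Let $V\subset\mathbb P^1$ be the locus of smooth fibres and $B^\circ$ its preimage in $B$.

*Claim: the set $S$ of points $b\in B^\circ$ at which $Q(b)$ is torsion of order prime to $d$ is infinite.*

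If $j(E)\in k$, then $Q$ is a nonconstant morphism $B\to E_0$. It is surjective, and the claim follows.

If $j(E)\notin k$, then $Q$ has positive canonical height. Let $O$ be the zero section of the minimal model of $E$ over $B$. Shioda's height formula [SS, §11] gives
$$(nQ\cdot O)=\tfrac12n^2\langle Q,Q\rangle+O(1)\longrightarrow\infty.$$
Suppose $S$ is finite, and let $n$ be prime to $d$ and to $p$. Then $nQ$ meets $O$ only above the finite set $S\cup(B\setminus B^\circ)$. For a point $b$ of this set, the integers $a$ with $(aQ)(b)=O(b)$ form a subgroup $n_b\mathbb Z$. If $n$ lies in this subgroup, multiplication by $n/n_b$ is étale on the Néron model, so $(nQ\cdot O)_b=(n_bQ\cdot O)_b$. Thus $(nQ\cdot O)$ is bounded for these $n$. This contradiction proves the claim.

Choose a divisor $D$ with $D\cdot F=d$. For $n\equiv1\pmod d$, the formula
$$\mu_n(x)\sim nx-\tfrac{n-1}{d}\,D|_{X_s}\qquad(x\in X_s,\ s\in V)$$
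defines a morphism $\mu_n:X_V\to X_V$ with $\mu_n(x)-\mu_n(y)=n(x-y)$. Given $z$ points of $S$, choose a positive $n\equiv 1\pmod d$ such that $nQ$ vanishes at all of them. Let $R_n$ be the rational curve defined by $\mu_n(P)$.

The conjugate points $\mu_n(P)$ and $\mu_n(\sigma P)$ are distinct, since $nQ\ne0$. They give distinct morphisms $\alpha,\beta:B\to\widetilde R_n\cong\mathbb P^1$ to the normalization, each of degree at most $m$. These agree at no more than $2m$ points.

At each of the $z$ chosen points $b$, the points $\alpha(b)$ and $\beta(b)$ have the same image in $R_n$. That image is singular whenever $\alpha(b)\neq\beta(b)$. So $R_n$ has at least $(z-2m)/m$ singular points, and $z$ is arbitrary. ∎

## 4. Degrees of quasi-torsion points

For a Galois cover $B\to\mathbb P^1$ with group $\Gamma$, put $\delta(B)=(2g(B)-2)/|\Gamma|$. By the Hurwitz formula, $\delta(B)\ge\delta(B_1)$ for every intermediate Galois cover $B_1$.

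**Lemma 3.** *Let $\Gamma$ act transitively on a set $\Omega$, with each nonidentity element fixing at most $\kappa$ points. Suppose that $\delta=\delta(B)>0$ and that the quotient of $B$ by a point stabilizer is rational. Then $|\Omega|<\kappa(1+2/\delta)$.*

*Proof.* For $\gamma\neq1$, let $i(\gamma)\ge0$ be the length of the fixed scheme of $\gamma$ on $B$. For any subgroup $\Gamma'$, the Hurwitz formula and Hilbert's formula for the different give
$$2g(B)-2=|\Gamma'|\bigl(2g(B/\Gamma')-2\bigr)+\sum_{1\ne\gamma\in\Gamma'}i(\gamma).$$
This holds for wild as well as tame ramification. Taking $\Gamma'=\Gamma$ gives $\sum_{\gamma\ne1}i(\gamma)=|\Gamma|(2+\delta)$. Summing the formula over the stabilizers of all points of $\Omega$ gives
$$|\Omega|\,|\Gamma|\,\delta=-2|\Gamma|+\sum_{\gamma\neq1}|\Omega^\gamma|\,i(\gamma)<\kappa\,|\Gamma|\,(2+\delta).\qquad∎$$

Call $E$ *special* if $j(E)\in k$ and $g(C)\le1$.

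**Proposition 4.** *If $E$ is not special, there is a constant $\ell_0$ with the following property. For every quasi-torsion genus zero point $P$ on any $E$-torsor, all prime factors of $\deg P$ are at most $\ell_0$.*

*Proof.* Let $\Omega=\mathcal GP$. Its cardinality is the separable degree of $K(P)/K$, so it suffices to bound the prime factors of $|\Omega|$.

*Isotrivial case.* The group $\mathcal G$ acts on $P+E_0(k)$ through a finite group $\Gamma$ of affine transformations whose linear parts form $G$. Let $B\to\mathbb P^1$ be the corresponding Galois cover. The function field of $B/\Gamma_P$ is the maximal separable subextension of $K(P)/K$, so this curve is rational.

A nonidentity affine transformation has at most four fixed points, because $\deg(1-\gamma)\le4$ for $\gamma\in\operatorname{Aut}(E_0)$. Since $g(C)\geq2$, we have $\delta(B)\ge\delta(C)\ge1/12$. Lemma 3 gives $|\Omega|<100$.

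*Non-isotrivial case.* The differences of points of $\Omega$ generate a finite $\mathcal G$-stable subgroup $W\subset E(\bar K)$. As $\mathcal G$ acts affinely on $P+W$, the number $|\Omega|$ divides $|W|\cdot|\operatorname{Aut}W|$. The group $W$ is generated by two elements. Hence each prime $\ell$ dividing $|\Omega|$ divides $q(q^2-1)$ for some prime $q$ dividing $|W|$, and then $\ell\le q+1$. It therefore suffices to bound these primes $q$.

Suppose that $q>\max(50,p)$ and that $q$ is large enough for (F5). Write the exponent of $W$ as $aq$, and put $P'=\eta_a(P)$. The differences of the conjugates of $P'$ generate the nonzero subgroup $aW\subset E[q]$. So $\mathcal G$ acts on the affine plane $P'+E[q]$ through a group $\Gamma$ with linear part $\mathrm{SL}_2(\mathbb F_q)$. The orbit $\Omega'$ of $P'$ has more than one point.

By irreducibility, $\Gamma$ contains either all translations or only the trivial one. In the first case $|\Omega'|=q^2$. In the second, the element with linear part $-1$ is central, so its unique fixed point is fixed by $\Gamma$. Then $|\Omega'|=q^2-1$.

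Let $B$ be the Galois cover with group $\Gamma$. It dominates the curve $B_q$ with function field $K(E[q])$, and $B_q$ maps nonconstantly to $X(q)$. Therefore
$$\delta(B)\ge\delta(B_q)\ge\frac{2g(X(q))-2}{q(q^2-1)}=\frac{q-6}{12q}\ge\frac1{24}.$$
The curve $B/\Gamma_{P'}$ is rational, and a nonidentity affine transformation of the plane fixes at most $q$ points. Lemma 3 gives $q^2-1<49q$, a contradiction. ∎

## 5. Elliptic K3 surfaces with $\rho<22$

We need a form of the gluing construction of Frey and Kani [FK].

**Lemma 5.** *Let $A_1,A_2$ be elliptic curves over $k$, not both supersingular. There are a smooth genus two curve $Z$, with hyperelliptic involution $\iota$, and a morphism $(u,v):Z\to A_1\times A_2$ such that $u\iota=-u$, $v\iota=-v$, and the image lies in no translate of an elliptic curve.*

*Proof.* It suffices to find a genus two Jacobian isogenous to $A_1\times A_2$. We then embed $Z$ in its Jacobian using a fixed point of $\iota$ and compose with an isogeny.

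Say $A_1$ is not supersingular. Its isogeny class contains infinitely many isomorphism classes, and only finitely many curves have an isogeny of degree at most $9$ to $A_2$. Replacing $A_1$ by an isogenous curve, we may assume it has no such isogeny.

Choose $n\in\{2,3\}$ prime to $p$. Let $\phi:A_1\times A_2\to A$ be the quotient by the graph of an isomorphism $A_1[n]\to A_2[n]$ that inverts the Weil pairing. The graph is maximal isotropic, so $A$ has a principal polarization $\Theta$ with
$$\phi^*\Theta\equiv n(A_1\times0+0\times A_2).$$
By Weil's theorem [We], either $A$ is the Jacobian of a smooth genus two curve, or $\Theta\equiv\Theta_1+\Theta_2$ for elliptic subgroups with $\Theta_1\cdot\Theta_2=1$.

In the second case, the identity component of $\phi^{-1}(\Theta_i)$ has degree at most $n$ over each factor. If both degrees were positive, there would be an isogeny $A_1\to A_2$ of degree at most $9$. So $\Theta_1$ and $\Theta_2$ are the images of the two factors. But these images meet in $n^2$ points, a contradiction. ∎

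**Proposition 6.** *If $\rho<22$, then $X_K$ has a genus zero point that is not quasi-torsion.*

*Proof.* **Step 1: twisting.** Choose a prime $\ell\equiv-1\pmod{12}$ larger than $d$, $p$ and $24$. If $E$ is not special, also take $\ell>\ell_0$.

Since $\rho(J)<22$, the Kummer sequence gives an element $\xi\in\operatorname{Br}(J)$ of order $\ell$. The torsor $Y$ with class $[X_K]+\xi$ is the generic fibre of an elliptic K3 surface of index $\ell d$. A divisor of fibre degree $\ell d$ on that surface becomes effective after adding fibres. So (F1) gives a genus zero point $P\in Y(\bar K)$ of degree exactly $\ell d$.

Choose $n>0$ with $n\equiv1\pmod d$ and $\ell\mid n$. Then $n[Y]=[X_K]$, so $\eta_n(P)$ is a genus zero point of $X_K$. We are done unless $P$ is quasi-torsion, which we now assume. By Proposition 4, $E$ is then isotrivial.

**Step 2: the monodromy is small.** Define $\Omega$, $\Gamma$ and $B$ as in the isotrivial case of Proposition 4. Let $T=\ker(\Gamma\to G)$ be the subgroup of translations.

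The prime $\ell$ divides $|\Omega|$ but not $|G|$, so $T[\ell]\ne0$. Since $T$ acts freely on $\Omega$, we have $|T|\le\ell d<\ell^2$. Hence $T[\ell]$ is a $G$-stable line in $E_0[\ell]$. An automorphism of $E_0$ other than $\pm1$ is a root of $x^2+1$ or $x^2\pm x+1$, and these polynomials have no roots modulo $\ell$. Therefore $G\subset\{\pm1\}$.

The stabilizer $\Gamma_P$ injects into $G$, and $B/\Gamma_P$ is rational. If $g(B)\ge2$, then $\Gamma_P$ is generated by the hyperelliptic involution of $B$, which is central in $\operatorname{Aut}(B)$. This is impossible, because it acts on $T[\ell]$ by $-1$. So $g(B)\le1$.

Put $K_1=K(P)$ and $K_2=K_1\cdot k(B)$. The extension $K_2/K_1$ is Galois with group $\Gamma_P$. The extension $K_2/k(B)$ is purely inseparable, so $K_2=k(B')$ with $g(B')\le1$.

Over $K_2$ the torsor $X_K$ has a point and $E$ is constant. Thus $B'\times E_0$ rationally dominates $X$. A ruled surface, or a product of two supersingular elliptic curves, has $b_2=\rho$. By (F2), $B'$ has genus one, and $B'$ and $E_0$ are not both supersingular.

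Since $K_1$ is rational, $\Gamma_P$ has order two. Its generator acts on $B'$ by $-1$, for a suitable origin. The curve $E_{K_1}$ is the quadratic twist of $E_0$ by $K_2/K_1$.

**Step 3: a new point.** Apply Lemma 5 to get $(u,v):Z\to B'\times E_0$. Use $u$ to embed $k(Z)$ in $\bar K$ over $K_2$. The field $K_3=k(Z)^\iota$ is rational and contains $K_1$. Regard $v$ as a point of $E(k(Z))$. The twisted action of $\iota$ sends it to $-v\iota=v$, so $v\in E(K_3)$. Hence
$$P_1=\eta_n(P)+v\in X_K(K_3)$$
has genus zero.

Suppose $P_1$ is quasi-torsion. Then all conjugates of $v$ over $K_2$ differ from $v$ by constants. Summing them shows that a positive multiple of $v$ is defined over a purely inseparable extension of $K_2$. When $p>0$, multiplication by $p$ factors through Frobenius. So in all cases $av\in E_0(K_2)$ for some $a\ge1$.

This means $av=w\circ u$ for a morphism $w:B'\to E_0$. The image of $(u,v)$ then lies in $\{(x,y):ay=w(x)\}$, which is a finite union of translates of an elliptic curve. This contradicts Lemma 5. ∎

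By (F2) and (F3), every genus one fibration is elliptic when $\rho<22$. So Propositions 2 and 6 prove Theorem 1(a) in this case.

## 6. Supersingular K3 surfaces

**Lemma 7.** *A unirational K3 surface contains rational curves of arbitrarily large self-intersection.*

*Proof.* Let $\phi:\mathbb A^2\dashrightarrow X$ be dominant. Choose $M\ge2$ points $(a_i,b_i)$ in its domain, with distinct $a_i$ and distinct images. Choose a polynomial $f$ with $f(a_i)=b_i$. The curves
$$y=f(x)+c\prod_i(x-a_i),\qquad c\in k,$$
cover a dense open subset of $\mathbb A^2$. Their images give infinitely many rational curves of bounded degree through the same $M$ points of $X$. These curves lie in finitely many classes. Two distinct ones $R,R'$ in the same class satisfy $R^2=R\cdot R'\ge M$. ∎

Now let $\rho=22$. The discriminant group of $\operatorname{NS}(X)$ is $(\mathbb Z/p)^{2\sigma_0}$, where $1\le\sigma_0\le10$ is the Artin invariant [RS2]. So the intersection form modulo $p$ has rank $22-2\sigma_0$. We use two known results.

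* $X$ is unirational if $p=2$, or if $p=3$ and $\sigma_0\le6$ [RS1, RS2], or if $p$ is odd and $\sigma_0\le2$ [Og, Sh2]. We need only these classical cases; for recent work on unirationality see [Un].
* If $p\ge3$, then $X$ has an automorphism whose characteristic polynomial on $\operatorname{NS}(X)$ is an irreducible Salem polynomial of degree 22 ([Br]; for $p=3$, [Sm]).

By Lemma 7 we may assume that $X$ is not unirational. Then $p\ge3$ and all genus one fibrations are elliptic. If $\sigma_0\le9$, the lattice $\operatorname{NS}(X)$ splits off a hyperbolic plane [Ni, Corollary 1.13.5], and we choose a fibration of index $d=1$. If $\sigma_0=10$, we choose any fibration.

*The Jacobian $E$ is not special.* Suppose it is. Since $E(K)$ is finitely generated, $G\ne1$, so $E(K)\cap E_0(k)=E_0(k)^G$ is finite. Moreover,
$$E_0(k(C))/E_0(k)=\operatorname{Hom}(\operatorname{Jac}C,E_0)$$
has rank at most four. Hence $\operatorname{rank}E(K)\le4$, and (F4) gives $r\ge16$.

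Omit one component of multiplicity one from each fibre. The remaining components span a root lattice of rank $r$. There are no multiplicative fibres, so its summands have type $A_1$, $A_2$, $D_n$, $E_6$, $E_7$ or $E_8$. Its form modulo $p$ therefore has rank $r$ if $p\ge5$, and rank at least $r/2$ if $p=3$. In particular $22-2\sigma_0\ge8$, so $d=1$ by our choice of fibration.

The class $F$ and a class of fibre degree one span a unimodular plane. Its orthogonal complement is isometric to $F^\perp/\mathbb ZF$, which contains the root lattice. The bounds thus improve to $22-2\sigma_0\ge18$ for $p\ge5$, and $22-2\sigma_0\ge10$ for $p=3$. In both cases $X$ is unirational, a contradiction.

So Proposition 4 applies. Take $\ell_0$ to be a positive integer, let $h$ be an automorphism as above, and let $R$ be a horizontal rational curve, which exists by (F1). Put $a_n=h^n(R)\cdot F\geq 0$.

The Galois conjugates of any eigenline of $h$ span $\operatorname{NS}(X)_{\mathbb C}$, so no nonzero rational class is orthogonal to an eigenline. The dominant eigenvalue therefore occurs with nonzero coefficient in the sequence $a_n$. Hence $a_n\to\infty$.

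On the other hand, $h$ has finite order on $\operatorname{NS}(X)$ modulo $a_0\cdot\ell_0!$. So $a_n\equiv a_0\pmod{a_0\cdot\ell_0!}$ for infinitely many $n$. For large such $n$, the integer $a_n/a_0$ exceeds one and has no prime factor at most $\ell_0$. By Proposition 4, the genus zero point defined by $h^n(R)$ is not quasi-torsion. Proposition 2 completes the proof of Theorem 1(a). ∎

## 7. Odd Picard number

We follow the reduction method of [BHT, LL], adding a lower bound for the self-intersection of the lifted curve. We use the genus zero case of the following theorem.

**Regeneration** [CGL, Theorem B]. *Consider a smooth projective family of K3 surfaces over a discrete valuation ring with algebraically closed residue field. Suppose the special fibre is not uniruled. Then every rational curve on the special fibre is a component of the specialization of a rational curve on the geometric generic fibre.*

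The expected-dimension hypothesis in [CGL] is automatic here, since rational curves on a non-uniruled surface do not move.

Let $\rho$ be odd and put $\Lambda=\operatorname{NS}(X)$. Spread $X$ out to a family $\mathcal X\to S$ of K3 surfaces, with $S$ integral and of finite type over $\mathbb Z$. Arrange that $\Lambda$ is represented by line bundles on $\mathcal X$ and that some $H\in\Lambda$ is relatively ample. For a geometric point $s$, let $\lambda:\operatorname{NS}(\mathcal X_s)\to\Lambda^\vee$ be the orthogonal projection.

**Lemma 8.** *Given $M$, we can shrink $S$ so that $\lambda(c)^2>c^2+M$ for every geometric point $s$ and every $c\in\operatorname{NS}(\mathcal X_s)\setminus\Lambda$.*

*Proof.* The number $\lambda(c)^2-c^2$ is nonnegative by the Hodge index theorem, and it is unchanged when $c$ is translated by $\Lambda$. Suppose it is at most $M$. Translate $c$ so that $\lambda(c)$ lies in a fixed finite set of representatives of $\Lambda^\vee/\Lambda$. Then $c\cdot H$ and $c^2$ take finitely many values, and so does the Hilbert polynomial of $c$.

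The corresponding part of $\operatorname{Pic}_{\mathcal X/S}$ is of finite type over $S$. Its geometric generic fibre consists of finitely many elements of $\Lambda$. The complement of the sections defined by these elements has constructible image in $S$, and this image misses the generic point. Remove its closure. ∎

*Proof of Theorem 1(b).* Fix $M>2$ and shrink $S$ as in Lemma 8. The Tate conjecture for K3 surfaces holds in all characteristics [MP, KM, IIK]. It implies that K3 surfaces over $\overline{\mathbb F}_q$ have even Picard number, and that K3 surfaces of infinite height have Picard number 22 (see [Hu, Chs. 17–18]).

There is a closed point $s\in S$ whose fibre has finite height. If $p>0$, this holds because $X$ has finite height, which is an open condition. If $p=0$, take a fibre over a number field; it has infinitely many ordinary reductions [BZ]. The geometric fibre $X_0$ over $s$ has even Picard number at most 20. So it is not uniruled, and $\rho(X_0)>\rho$.

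By (F1), $X_0$ contains a rational curve $C_0$ whose class is not in $\Lambda$. Choose a discrete valuation ring with algebraically closed residue field dominating $\mathcal O_{S,s}$, and apply regeneration. We obtain a rational curve $R$ on $X$ whose class specializes to $C_0+C_1+\dots+C_j$, with each $C_i$ an integral curve. Projecting gives
$$[R]=\lambda(C_0)+\dots+\lambda(C_j).$$

Every term has positive $H$-degree. If $[C_i]\in\Lambda$, then this class has square at least $-2$, so it is effective on $X$ by Riemann–Roch. Otherwise $\lambda(C_i)^2>M-2>0$, so $\lambda(C_i)$ is big on $X$. Thus the integral curve $R$ is big, and so it is nef with $R^2>0$. By the Hodge index theorem,
$$R^2\ge R\cdot\lambda(C_0)\ge\sqrt{R^2\,\lambda(C_0)^2}.$$
Therefore $R^2\ge\lambda(C_0)^2>M-2$, and $M$ is arbitrary. ∎

## 8. Characteristic zero

To prove Theorem 1(c) we may take $k=\mathbb C$. By (a), (b) and (F3), we may assume that $\Lambda=\operatorname{NS}(X)$ has rank 2 or 4 and contains no nonzero isotropic vector. We use the following published theorem.

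**Specialization** [CGL, Theorem C]. *Let $X$ be a complex projective K3 surface with Picard lattice $\Lambda$ of rank at least two, and let $L\in\Lambda$ be primitive and ample. Let $\mathcal M$ be a component of the moduli space of $\Lambda$-polarized K3 surfaces containing $X$. If $|L|$ contains a rational curve on a general member of $\mathcal M$, then it contains one on $X$.*

Choose $H,D$ forming part of a basis of $\Lambda$, with $H$ ample. Theorem 1(c) follows from the next proposition. Decompositions into three ample classes also appear, for rank two lattices, in [CGL2].

**Proposition 9.** *For all large $n$, the linear system $|3nH+D|$ on $X$ contains a rational curve.*

*Proof.* Put $\lambda_1=\lambda_2=nH$, $\lambda_3=nH+D$ and $a_i=\lambda_i^2$. For large $n$ the $\lambda_i$ are ample, and $L=\sum\lambda_i$ is primitive and ample.

**Step 1: an auxiliary surface.** Let $N$ be the even rank two lattice generated by $t_1,t_2,t_3$ with
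$$t_1+t_2+t_3=0,\qquad t_i^2=-a_i.$$
Any two of the $t_i$ form a basis. As $n\to\infty$, the Gram matrix divided by $n^2$ tends to a negative definite matrix. So for large $n$ the lattice $N$ is negative definite, has no vector of square $-2$, and satisfies $\det N>2a_i$ for each $i$.

The complement of $\Lambda$ in $H^2(X,\mathbb Z)$ has signature $(2,20-\rho)$, and its discriminant group has at most four generators. It therefore splits off two hyperbolic planes [Ni, Corollary 1.13.5]. Every even rank two lattice embeds primitively in the sum of two hyperbolic planes. Thus $\Lambda\oplus N$ embeds primitively in $H^2(X,\mathbb Z)$. Surjectivity of the period map gives a K3 surface $Y_0$ with $\operatorname{NS}(Y_0)=\Lambda\oplus N$.

Write a class of square $-2$ as $x=y+t$, with $y\in\Lambda$ and $t\in N$. If $t\neq0$, then $y^2=-t^2-2>0$. So no such class is orthogonal to $H$, and we may choose the marking so that $H$ is ample on $Y_0$. The moduli space $\mathcal M$ of $\Lambda$-polarized surfaces is irreducible, because $\Lambda^\perp$ contains a hyperbolic plane [Do, Proposition 5.6]. It contains both $X$ and $Y_0$.

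**Step 2: the classes $e_i=\lambda_i+t_i$ are nef.** They are primitive and isotropic, with positive $H$-degree. It suffices to show $x\cdot e_i\geq0$ for each $(-2)$-curve $x=y+t$.

If $t=0$, then $y$ is effective on $X$, so $x\cdot e_i=y\cdot\lambda_i>0$. If $t\ne0$, then $y$ lies in the positive cone, so
$$y\cdot\lambda_i>0,\qquad (y\cdot\lambda_i)^2\ge(-t^2-2)a_i.$$
If $t$ and $t_i$ are independent, their Gram determinant is at least $\det N>2a_i$. Then $(t\cdot t_i)^2<(-t^2-2)a_i$, and so $x\cdot e_i>0$.

Otherwise $t=mt_i$ for an integer $m$, and $x=me_i+\mu$ with $\mu\in\Lambda$. Suppose $c=-x\cdot e_i=-\mu\cdot\lambda_i$ is positive. The inequality $y\cdot\lambda_i>0$ gives $0<c<ma_i$. The equation $x^2=-2$ gives $\mu^2=2mc-2$. Since $\mu\ne0$ and $\Lambda$ has no isotropic vector, $mc\ge2$, so $\mu^2\ge mc$. The Hodge index theorem now gives
$$c^2\ge\mu^2a_i\ge mca_i,$$
contradicting $c<ma_i$.

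**Step 3: an isolated stable map.** Each $|e_i|$ is an elliptic pencil. By (F4), its fibres satisfy $\sum_s(m_s-1)\le\rho(Y_0)-2\le4$. A reducible fibre has Euler number at most $m_s+1\le3(m_s-1)$. So the reducible fibres contribute at most 12 to $e(Y_0)=24$. Hence there is an irreducible singular fibre $C_i\in|e_i|$, which is a rational curve.

The three curves $C_i$ meet pairwise. Attach the normalizations of $C_1$ and $C_3$ to that of $C_2$ above intersection points. If the two attaching points on the normalization of $C_2$ coincide, insert a contracted component with three nodes. This gives a genus zero stable map $f$ with image cycle $C_1+C_2+C_3\in|L|$.

Only finitely many genus zero stable maps have this image cycle. Indeed, such a map has three noncontracted components, each a normalization. It has at most one contracted component, which carries exactly three nodes. All nodes map to intersection points of distinct $C_i$. Since rational curves on $Y_0$ do not move, $f$ is an isolated stable map to $Y_0$.

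**Step 4: deformation.** We use the standard dimension argument of [BHT, LL]. Over the 20-dimensional Kuranishi space of $Y_0$, the space of genus zero stable maps has dimension at least 19 at $f$. It maps to the smooth hypersurface on which $L$ remains algebraic, and $f$ is isolated in its fibre. So its image contains a neighbourhood of $Y_0$ in that hypersurface.

In particular, $f$ deforms to every nearby $Y\in\mathcal M$ with $\operatorname{NS}(Y)=\Lambda$. No proper nonempty subsum of $e_1+e_2+e_3$ lies in $\Lambda$. Hence the deformed image cycle is reduced and irreducible, so it is a rational curve in $|L|$.

These surfaces $Y$ are Zariski dense in $\mathcal M$. By constructibility, $|L|$ contains a rational curve on a general member of $\mathcal M$. The specialization theorem then gives one on $X$. ∎

Since $(3nH+D)^2\to\infty$, this completes the proof of Theorem 1.
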